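\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\newcommand{\h}{\mathcal H}
\newcommand{\w}{\mathbf w}
\newcommand{\hw}{\h_{\w}}
\newcommand{\ha}{\h_\alpha}
\newcommand{\T}{\mathbb T^\infty}
\newcommand{\E}{\mathbb E}
\newcommand{\s}{\sigma}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bp}{\noindent{\sc Proof: }}
\newcommand{\ep}{\hfill$\Box$\par\medskip}

\begin{document}
\title{Multipliers of weighted spaces of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all weights for which the multipliers of a weighted Hilbert space of
Dirichlet series are the bounded Dirichlet series on a half-plane. For the
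weights $(\log n)^\alpha$, $\alpha>0$, we describe the multipliers by a trace
inequality, make the description explicit for series of bounded degree, and
show that the analogue of Stegenga's capacitary theorem is false.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Given positive numbers $\w=\{w_n\}_{n\ge n_0}$, put
\[
\hw=\Big\{f(s)=\sum_{n\ge n_0}a_nn^{-s}\ :\
\|f\|_\w^2=\sum_{n\ge n_0}|a_n|^2w_n<\infty\Big\}.
\]
We assume only that $1/w_n$ grows at most polynomially, so that these series
converge on a common half-plane. A \emph{multiplier} is a function $\phi$ with
$\phi\hw\subset\hw$. The multipliers form a Banach algebra $\Mult(\hw)$ under
the norm of the operator $M_\phi:f\mapsto\phi f$.

Write $s=\s+it$ and $\Omega_\tau=\{\s>\tau\}$. Let $\h^\infty_\tau$ consist of
the bounded analytic functions on $\Omega_\tau$ that are given by a Dirichlet
series far to the right. We abbreviate $\h^\infty_0$ to $\h^\infty$, and identify
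functions that agree on some right half-plane.

Hedenmalm, Lindqvist and Seip \cite{hls} proved that $\Mult(\hw)=\h^\infty$
isometrically when $w_n\equiv1$. McCarthy \cite[Theorem 1.11]{mc} proved the
same for $w_n=\int_0^\infty n^{-2\s}d\mu(\s)$, where $\mu$ is a positive measure
with $0$ in its support. Divisor weights are treated in \cite{ol,bb}. Stetler
\cite{st} obtained $\h^\infty_\tau$ for a class of multiplicative weights. Sahu
\cite{sa} replaced multiplicativity by the condition that the M\"obius transform
of $n^{-2\tau}/w_n$ be nonnegative, and asked which weights give the isometric
identity \cite[Question 1.1]{sa}.

All these conditions are only sufficient. In Section~\ref{sec1} we give one that
is also necessary. Let
\begin{equation}\label{rho}
\rho(m)=\sup_{n\ge n_0}\sqrt{w_{mn}/w_n}\ \in(0,\infty]
\end{equation}
be the multiplier norm of $m^{-s}$. Then $\Mult(\hw)=\h^\infty_\tau$ if and only
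if $m^\tau\rho(m)$ is bounded above and is never less than $1$, and the norms
agree if and only if $\rho(m)=m^{-\tau}$ for all $m$ (Theorem~\ref{thmA}). For
every weight, $\rho$ also determines the largest half-plane to which the
multipliers extend (Theorem~\ref{thmB}).

\medskip
The rest of the paper concerns the spaces $\ha$ with norm
\[
\|f\|_\alpha^2=\sum_{n\ge1}|a_n|^2(1+\log n)^\alpha ,
\]
whose multiplier algebras are smaller than $\h^\infty$ when $\alpha>0$. (The
weights in \cite{mc} are $(\log n)^\alpha$, $n\ge2$. The map $f\mapsto2^{-s}f$
shows that the multipliers are the same.) On the disk, Stegenga \cite{ste}
described the multipliers of the corresponding spaces. They are the bounded
$\phi$ for which the mass of $|\phi'|^2(1-|z|)^{1-\alpha}dA$ above a union of
arcs is controlled by the capacity of that union. McCarthy reduced the problem
for $\ha$, $0<\alpha<2$, to a Carleson embedding, and left open the problem of
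finding a description like Stegenga's \cite[Section 2]{mc}.

In Section~\ref{sec2} we show, for every $\alpha>0$, that the multipliers are
characterized by a trace inequality on the infinite torus. In Section~\ref{sec3}
we turn this into an explicit growth condition on iterated $L^q$ norms, for
series whose indices have a bounded number of prime factors. In
Section~\ref{sec4} we show that Stegenga's theorem fails in every $\ha$,
$\alpha>0$, whatever set function is used as the capacity.

\medskip
We shall use the following standard facts. The torus $\T$ is the group of
completely multiplicative unimodular functions $\chi$ on $\mathbb N$. Its
coordinates are the values $\chi(p)$ at the primes $p_1<p_2<\cdots$. Unmarked
integrals are taken with respect to its Haar measure, and $|E|$ is the measure
of $E$. Bohr's lift $f\mapsto\sum a_n\chi(n)$ respects products, and embeds
$\h_0$ in $L^2(\T)$ and $\h^\infty$ in $L^\infty(\T)$ isometrically \cite{hls}.
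We use the same letter for a series and its lift.

Let $\deg n$ be the number of prime factors of $n$, counted with multiplicity. A
series has \emph{degree at most $d$} if $a_n=0$ whenever $\deg n>d$. Weissler's
inequality \cite{we}, as extended to several variables by Bayart \cite{ba}, says
that
\begin{equation}\label{hyp}
\big\||f|^2\big\|_{L^q(\T)}\le\sum_n|a_n|^2q^{\deg n},\qquad 1\le q<\infty .
\end{equation}
By summing over coordinates, it also holds for coefficients in a Hilbert space,
whose norm we write as $|\cdot|$.

\section{Spaces with Arbitrary Weights}\label{sec1}

Every multiplier $\phi$ is a Dirichlet series. Indeed, $n_0^{-s}\phi$ and
$(n_0+1)^{-s}\phi$ both are, and $n_0$ and $n_0+1$ are coprime.

\begin{theorem}\label{thmA}
Let $\tau$ be real, and let $\rho$ be given by \eqref{rho}.

\noindent{\rm(i)} $\h^\infty_\tau\subset\Mult(\hw)$ if and only if
$K=\sup_m m^\tau\rho(m)$ is finite. The norm of the inclusion is then $K$.

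\noindent{\rm(ii)} $\Mult(\hw)\subset\h^\infty_\tau$ if and only if
$m^\tau\rho(m)\ge1$ for all $m$. The inclusion is then contractive.

In particular, $\Mult(\hw)=\h^\infty_\tau$ isometrically if and only if
$\rho(m)=m^{-\tau}$ for all $m$.
\end{theorem}

When $K=1$, the inequality in (i) is a form of Hartz's von Neumann inequality for
commuting weighted shifts \cite{ha}. It also follows from Kacnel'son's lemma on
triangular matrices \cite[Lemma 3.1]{ahmr}. We give a direct proof. The use of
powers and of finitely many primes in (ii) follows \cite{hls,mc}.

\medskip
\bp The map $f(s)\mapsto f(s+\tau)$ changes $w_n$ to $n^{2\tau}w_n$ and $\rho(m)$
to $m^\tau\rho(m)$. So we may take $\tau=0$.

Proof of (i): If the inclusion holds, it is bounded by the closed graph theorem,
and the functions $m^{-s}$ show that its norm is at least $K$.

Suppose $K<\infty$, and put $v_n=\sup_{m\ge1}w_{mn}$. Then
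$w_n\le v_n\le K^2w_n$ and $v_{mn}\le v_n$. For $x>0$, let $P_x$ keep the terms
of a series with $n\ge n_0$ and $v_n>x$. Let $\phi\in\h^\infty$, and let
$f\in\hw$ be a finite sum. The set $\{n\ge n_0:v_n\le x\}$ contains all multiples
of its elements, so $P_x(\phi f)=P_x(\phi P_xf)$. Hence
\[
\|\phi f\|_\w^2\le\int_0^\infty\|P_x(\phi f)\|_0^2\,dx
\le\|\phi\|_\infty^2\int_0^\infty\|P_xf\|_0^2\,dx
\le K^2\|\phi\|_\infty^2\|f\|_\w^2 .
\]
Finite sums are dense, so $\|M_\phi\|\le K\|\phi\|_\infty$.

Proof of (ii): If the inclusion holds, evaluation at $\s>0$ is a character of
$\Mult(\hw)$, and so is contractive. Thus $m^{-\s}\le\rho(m)$, and we let
$\s\to0$.

Suppose $\rho\ge1$, and let $\phi=\sum b_mm^{-s}$ be a multiplier. Testing on
$n^{-s}$ gives $|b_m|^2w_{mn}\le\|M_\phi\|^2w_n$ for every $n$, so
$|b_m|\le\|M_\phi\|$. In the same way, the coefficients of $\phi^j$ are bounded
by $\|M_\phi\|^j$. Let $Q_N$ keep the terms whose indices involve only
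$p_1,\dots,p_N$. This operation is multiplicative, so for $\s>0$
\[
|Q_N\phi(s)|^j=|Q_N(\phi^j)(s)|\le\|M_\phi\|^j\prod_{i\le N}(1-p_i^{-\s})^{-1}.
\]
Taking $j$th roots and letting $j\to\infty$ gives $|Q_N\phi|\le\|M_\phi\|$ on
$\Omega_0$. Since $Q_N\phi\to\phi$ far to the right, Montel's theorem extends
$\phi$ to $\Omega_0$ with the same bound. \ep

Iterating \eqref{rho} gives $w_{m^jn_0}\le\rho(m)^{2j}w_{n_0}$. So a lower bound
$w_n\ge cn^{-2a}$ forces $\rho(m)\ge m^{-a}$, and we obtain the following.

\begin{cor}
Suppose that $w_{mn}\le w_n$ for all $m$ and $n$, and that
$\inf_n n^\varepsilon w_n>0$ for every $\varepsilon>0$. Then
$\Mult(\hw)=\h^\infty$ isometrically.
\end{cor}

This contains McCarthy's theorem. It also applies to $w_n=(1+\deg n)^{-1/2}$,
which is neither monotone nor multiplicative, and which violates Sahu's
condition at $n=6$.

\begin{theorem}\label{thmB}
Let $\s_\w=\sup_{m\ge2}\big(-\log\rho(m)/\log m\big)<\infty$. If $\s_\w=-\infty$,
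every multiplier is constant. Otherwise every multiplier is bounded and analytic
on $\Omega_{\s_\w}$, and some multiplier has the line $\s=\s_\w$ as its natural
boundary.
\end{theorem}

\bp By Theorem~\ref{thmA}(ii) and Liouville's theorem, only the last assertion
needs proof. Let $\Delta$ be a disk centered on the line, and let
$j\in\mathbb N$. The multipliers that continue analytically to $\Delta$ with
modulus at most $j$ there form a closed set, by Montel's theorem. If this set
had interior, every multiplier would continue to $\Delta$. Evaluation at a point
of $\Delta$ with real part $\s<\s_\w$ would then be a character. This gives
$m^{-\s}\le\rho(m)$ for all $m$, contrary to the definition of $\s_\w$. Now apply
Baire's theorem, using a countable family of disks. \ep

For one particular weight, a natural boundary was obtained from interpolating
sequences in \cite[Theorem 3.6]{mc}.

\section{Dirichlet-like Spaces}\label{sec2}

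From now on, fix $\alpha>0$ and an integer $k>\alpha/2$. Multipliers are those of
$\ha$, and constants may depend on $\alpha$ and $k$. Theorem~\ref{thmA}(ii) gives
$\|\phi\|_\infty\le\|M_\phi\|$.

Let $\Theta^l_\s f(s)=(-\s)^lf^{(l)}(s+\s)$. Thus $\Theta^l_\s$ multiplies the
$n$th coefficient by $(\s\log n)^ln^{-\s}$, and
\begin{equation}\label{planch}
\int_0^\infty\|\Theta^k_\s f\|_0^2\,\frac{d\s}{\s^{1+\alpha}}
=\gamma\sum_n|a_n|^2(\log n)^\alpha,\qquad
\gamma=\int_0^\infty u^{2k-1-\alpha}e^{-2u}\,du .
\end{equation}
For $\phi\in\h^\infty$, Cauchy's estimate gives
$\|\Theta^l_\s\phi\|_\infty\le l!\,\|\phi\|_\infty$. By Bohr's theorem on uniform
convergence, $\Theta^l_\s\phi(\chi)$ is continuous on $\T\times(0,\infty)$. Define
\[
d\nu_\phi=|\Theta^k_\s\phi(\chi)|^2\,\frac{d\s\,d\chi}{\s^{1+\alpha}},\qquad
W_\phi(\chi)=\int_0^\infty|\Theta^k_\s\phi(\chi)|^2\,\frac{d\s}{\s^{1+\alpha}} .
\]
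When $k=1$, $\nu_\phi$ is the lift of the measure
$|\phi'|^2\s^{1-\alpha}d\s\,dt$ used in \cite{mc}.

For $V\ge0$ on $\T$, let $[V]\in[0,\infty]$ be the least constant such that
\[
\int|f|^2V\le[V]\,\|f\|_\alpha^2
\]
for all Dirichlet polynomials $f$. The inequality then holds for all $f\in\ha$,
and also for Hilbert space coefficients. Note that $\int V\le[V]\le\|V\|_\infty$.

The next theorem has the form familiar from Sobolev spaces \cite{ms}.

\begin{theorem}\label{thmC}
A function $\phi$ is a multiplier of $\ha$ if and only if $\phi\in\h^\infty$ and
$[W_\phi]<\infty$. Moreover,
$\|M_\phi\|\asymp\|\phi\|_\infty+[W_\phi]^{1/2}$.
\end{theorem}

\bp Put $A=\|\phi\|_\infty$, $B=A+[W_\phi]^{1/2}$ and
$\Gamma=A^{1/k}B^{1-1/k}$. Let
\[
\Delta_\s f=\Theta^k_\s(\phi f)-f\,\Theta^k_\s\phi .
\]

{\sc Claim:} \emph{If $B<\infty$, then every Dirichlet polynomial $f$ satisfies}
\[
\int_0^\infty\|\Delta_\s f\|_0^2\,\frac{d\s}{\s^{1+\alpha}}
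\le C\,\Gamma^2\|f\|_\alpha^2 .
\]

Grant this for now. If $B<\infty$, the claim and \eqref{planch} give
$\|M_\phi\|\le CB$. They also give $B\le C\|M_\phi\|+C\Gamma$, and since
$A\le\|M_\phi\|$, it follows that $B\le C\|M_\phi\|$.

Now let $\phi$ be any multiplier, and put $\phi_\varepsilon=\phi(\cdot+\varepsilon)$.
This is a Poisson average of vertical translates of $\phi$, so
$\|M_{\phi_\varepsilon}\|\le\|M_\phi\|$. Also $W_{\phi_\varepsilon}$ is bounded,
because $|\Theta^k_\s\phi_\varepsilon|\le k!A\s^k(\s+\varepsilon)^{-k}$. Hence
$[W_{\phi_\varepsilon}]\le C\|M_\phi\|^2$, and Fatou's lemma gives the same bound
for $[W_\phi]$.

\smallskip
{\sc Proof of Claim:} Let $g$ be supported where $1+\log n\le L$, and put
$g_t=g(\cdot-it)$. Let $P_y$ be the Poisson kernel of the half-plane. For
$\s/4\le y\le\s/2$ we have $P_{\s-y}\le2P_\s$ and
\[
\phi^{(k)}(s+\s)=\int_{\mathbb R}P_{\s-y}(t)\,\phi^{(k)}(s+y+it)\,dt .
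\]
Vertical translation is isometric on $\h_0$ and $\ha$. Averaging over $y$, we get
\begin{equation}\label{top}
\|g\,\Theta^k_\s\phi\|_0^2
\le C\int_{\mathbb R}P_\s(t)\int_{\s/4}^{\s/2}
\|g_t\,\Theta^k_y\phi\|_0^2\,\frac{dy}y\,dt
\le CB^2(\s L)^\alpha\|g\|_0^2 .
\end{equation}

The $\h_0$-valued function $u(y)=g\,\Theta^0_y\phi$ is bounded by $A\|g\|_0$. By
\eqref{top}, $u^{(k)}$ is bounded on $[\s,\infty)$ by
$CB\s^{-k}(\s L)^{\alpha/2}\|g\|_0$. The Landau--Kolmogorov inequality on a
half-line states that
$\sup|u^{(l)}|\le C(\sup|u|)^{1-l/k}(\sup|u^{(k)}|)^{l/k}$. It gives
\begin{equation}\label{mid}
\|g\,\Theta^l_\s\phi\|_0\le C\,\Gamma\,(\s L)^{\alpha l/2k}\|g\|_0,
\qquad0\le l\le k-1 .
\end{equation}
The bound \eqref{mid} for $l=k-1$ is also a bound for
$\|g\,\Theta^k_\s\phi\|_0$. To see this, take a geometric mean of \eqref{top} and
Cauchy's estimate.

By Leibniz's rule,
\[
\Delta_\s f=(\Theta^0_\s f-f)\,\Theta^k_\s\phi
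+\sum_{l<k}\binom kl\,\Theta^{k-l}_\s f\ \Theta^l_\s\phi .
\]
Let $f_j$ be the part of $f$ with $2^{j-1}\le1+\log n<2^j$, and put $x_j=2^j\s$.
Then $\|\Theta^0_\s f_j-f_j\|_0\le x_j\|f_j\|_0$ and
$\|\Theta^{k-l}_\s f_j\|_0\le x_j^{k-l}\|f_j\|_0$. With $\delta=1-\alpha/2k>0$, we
have $\alpha l/2k+k-l=\alpha/2+(k-l)\delta$. Use \eqref{mid} when $x_j\le1$ and
Cauchy's estimate when $x_j>1$. The result is
\[
\s^{-\alpha/2}\|\Delta_\s f\|_0
\le C\,\Gamma\sum_j\min\big(x_j^\delta,x_j^{-\alpha/2}\big)\,\|f_j\|_\alpha .
\]
The claim follows on applying the Cauchy--Schwarz inequality and integrating
against $d\s/\s$. \ep

The functions $W_\phi$ are nearly arbitrary. The device of attaching a large
prime, which we use to show this, is also used for Volterra operators in
\cite{bps}. Write $\|\psi\|_{\ell^1}$ for the sum of the moduli of the
coefficients of $\psi$.

\begin{lemma}\label{real}
Let $V\ge0$ be bounded and measurable, and let $\varepsilon>0$. There is a
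Dirichlet polynomial $\psi$ with $\|\psi\|_{\ell^1}<\varepsilon$ and
$[\,|W_\psi-V|\,]<\varepsilon$. If $V=|g|^2$ for a Dirichlet polynomial $g$ of
degree at most $d-1$, then $\psi$ can be taken of degree at most $d$.
\end{lemma}

\bp First let $V=|g|^2$, where $g=\sum a_nn^{-s}$. For a prime $q$, put
$\psi=\gamma^{-1/2}(\log q)^{-\alpha/2}q^{-s}g$. With $\theta(u)=u^ke^{-u}$,
\[
W_\psi(\chi)=\frac1\gamma\int_0^\infty\Big|\sum_na_n\chi(n)\,
\theta\Big(u+u\frac{\log n}{\log q}\Big)\Big|^2\frac{du}{u^{1+\alpha}} .
\]
As $q\to\infty$, this tends uniformly to $|g|^2$, and $\|\psi\|_{\ell^1}\to0$.

In general, $\sqrt V$ is an $L^2$ limit of uniformly bounded trigonometric
polynomials. Multiplying by a monomial turns each of these into a Dirichlet
polynomial $g$ with the same modulus. The functions $U=\big|V-|g|^2\big|$ are
uniformly bounded and tend to $0$ in $L^1$. Splitting a test function at the
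index $N$ gives
\[
[U]\le2N\int U+2\|U\|_\infty(1+\log N)^{-\alpha}
\]
for every $N$. So $[U]\to0$. \ep

\section{Multipliers of Bounded Degree}\label{sec3}

For $j\ge1$, let \emph{block $j$} consist of the variables $\chi(p)$ with
$2^{j-1}\le\log_2p<2^j$. Let $\deg_jn$ count the prime factors of $n$ in this
range. For $j\ge0$, let $\E_j$ denote integration over all blocks after the
$j$th. Given $V\ge0$ and $J\ge0$, define
\begin{equation}\label{rec}
V_J=\E_JV,\qquad V_{j-1}=\E_{j-1}(V_j^2)\quad(1\le j\le J),\qquad
\|V\|_{(J)}=V_0^{\,2^{-J}} .
\end{equation}
This is a mixed Lebesgue norm. One averages over the blocks after the $J$th, and
then takes the $L^{q_j}$ norm in block $j$ for $j=J,\dots,1$, where
$q_j=2^{J-j+1}$.

\begin{theorem}\label{thmD}
Let $\phi\in\h^\infty$ have degree at most $d$. Then $\phi$ is a multiplier of
$\ha$ if and only if $\|W_\phi\|_{(J)}=O(2^{J\alpha})$. With constants depending
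also on $d$,
\[
\|M_\phi\|^2\asymp\|\phi\|_\infty^2+\sup_{J\ge0}2^{-J\alpha}\|W_\phi\|_{(J)} .
\]
With no restriction on the degree, $\phi\in\h^\infty$ is a multiplier if
$\sum_J2^{-J\alpha}\|W_\phi\|_{(J)}<\infty$.
\end{theorem}

\bp Write $W=W_\phi$. By Theorem~\ref{thmC}, it suffices to (A) bound $[W]$ by
the mixed norms, and (B) bound the mixed norms by $[W]$.

All these quantities are at least $\int W$, so we may assume that $W$ is
integrable. Then $W=|\psi|^2$, where $\psi(\chi)$ is the function
$\s\mapsto\Theta^k_\s\phi(\chi)$ in $L^2(\s^{-1-\alpha}d\s)$. This $\psi$ is a
square summable vector-valued Dirichlet series, and its degree is at most that
of $\phi$.

\smallskip
Proof of (A): Let $f$ be supported where $\log_2n<2^J$, so that it depends only
on the first $J$ blocks. In each of the blocks $J,\dots,1$ in turn, apply
H\"older's inequality and then \eqref{hyp} with the exponent
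$q_j'=(1-1/q_j)^{-1}$. This gives
\begin{equation}\label{single}
\int|f|^2W\le\|W\|_{(J)}\sum_n|a_n|^2\prod_{j\le J}(q_j')^{\deg_jn}
\le4\,\|W\|_{(J)}\|f\|_0^2 .
\end{equation}
For the last step, note that $q_j'\le4^{1/q_j}$ and
$\sum_j(\deg_jn)/q_j\le2^{-J}\log_2n$.

Write a general Dirichlet polynomial as $\sum_{J\ge0}f_J$, where $f_0$ is
constant and $f_J$ is supported where $2^{J-1}\le\log_2n<2^J$. Then
$\|f_J\|_\alpha^2\asymp2^{J\alpha}\|f_J\|_0^2$. From \eqref{single} and the
triangle and Cauchy--Schwarz inequalities,
$[W]\le C\sum_J2^{-J\alpha}\|W\|_{(J)}$.

Now let $\psi$ have degree at most $d$. Consider an index $N=r_1\cdots r_l$,
with primes $r_1\ge\dots\ge r_l$. Suppose that $n>1$ is obtained from $N$ by
deleting at most $d$ factors, and that $r_i$ is the first factor kept. Then
$i\le d+1$ and
\[
n\le r_i\cdots r_l\le n^{d+1}.
\]
So $\log n$ lies in one of $d+1$ intervals of the form $[y/(d+1),y]$, which
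depend only on $N$. Therefore $N$ occurs in $\psi f_J$ for at most $C_d$ values
of $J$. Hence $\|\psi f\|_0^2\le C_d\sum_J\|\psi f_J\|_0^2$, and \eqref{single}
gives $[W]\le C\sup_J2^{-J\alpha}\|W\|_{(J)}$.

\smallskip
Proof of (B): The case $J=0$ is clear. Fix $J\ge1$, and let $W_J,\dots,W_0$ be
given by \eqref{rec}. We may assume $W_0>0$. Put $\Pi_j=W_1\cdots W_j$ and
$\Pi_0=1$.

For any $V\ge0$ and $a=2^{j-J}$, H\"older's inequality gives
$\E_{j-1}(V_j^aW_j^{2-a})\le V_{j-1}^{a/2}W_{j-1}^{1-a/2}$. Applying this for
$j=J,\dots,1$, we get
\begin{equation}\label{holder}
\int V\,\Pi_J\le\|V\|_{(J)}\,W_0^{1-2^{-J}} .
\end{equation}

Each $W_j$ equals $|\psi_j|^2$ for a vector-valued analytic polynomial $\psi_j$
in the first $j$ blocks. Indeed, take $\psi_J$ to be $\psi$, with its dependence
on the later blocks absorbed into the coefficient space. Then take $\psi_{j-1}$
to be $\psi_j\otimes\psi_j$, with block $j$ absorbed in the same way. This
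defines $W_j$ for all complex values of its variables, and the relation
$W_{j-1}=\E_{j-1}(W_j^2)$ continues to hold. Put
\[
F=\psi_1\otimes\dots\otimes\psi_J,\qquad
G=\psi_J\otimes F=\sum_nG_nn^{-s}.
\]
Then $|F|^2=\Pi_J$, $\E_j|G|^2=W_j^2\,\Pi_{j-1}$ for $1\le j\le J$, and
$\|G\|_0^2=W_0$. We shall show that
\begin{equation}\label{length}
\sum_n|G_n|^2\log_2n\le2^{J+1}d\,W_0 .
\end{equation}

Let $\partial_j$ be the derivative at $x=0$ when the variables of block $j$ are
multiplied by $e^{x/2}$. Put
\begin{align*}
x_j&=\sum_n|G_n|^2\deg_jn=\int\partial_j|G|^2
=\int\partial_j(W_j^2)\,\Pi_{j-1},\\
y_j&=\int(\partial_1+\dots+\partial_j)(W_j^2)\,\Pi_{j-1}.
\end{align*}
Then $y_1=x_1$. For $j\ge2$, integrating over block $j$ gives
\[
y_j=x_j+\int(\partial_1+\dots+\partial_{j-1})(W_{j-1})\,\Pi_{j-1}
=x_j+\tfrac12y_{j-1}.
\]
So the left side of \eqref{length} is at most $\sum_j2^jx_j=2^Jy_J$.

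Let $\psi'$ be the derivative at $\zeta=1$ of $\psi_J(\zeta z)$, where $z$
denotes all the variables. This is a polynomial in $\zeta$ of degree at most $d$.
The norm $g\mapsto\||g|^2\|_{(J)}^{1/2}$ is rotation invariant, so Bernstein's
inequality gives $\||\psi'|^2\|_{(J)}\le d^2\|W\|_{(J)}$. By \eqref{holder},
\[
y_J=2\int\operatorname{Re}\langle\psi',\psi_J\rangle\,\Pi_J
\le2\Big(\int|\psi'|^2\,\Pi_J\Big)^{1/2}W_0^{1/2}\le2d\,W_0 .
\]
This proves \eqref{length}.

It follows that the indices with $\log_2n\le2^{J+2}d$ carry at least half of
$\|G\|_0^2$. These coefficients of $G$ do not change when $F$ is replaced by its
truncation $F^*$ to the same indices. Using \eqref{holder} with $V=1$, we obtain
\[
\tfrac12W_0\le\int|F^*|^2W\le[W]\,(1+2^{J+2}d)^\alpha\,W_0^{1-2^{-J}} .
\]
Thus $\|W\|_{(J)}\le2(1+2^{J+2}d)^\alpha[W]$. \ep

On the disk, the spaces with $\alpha>1$ are algebras. Here the corresponding
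statement survives only in low degree.

\begin{cor}
Every function of degree at most $d$ in $\h^\infty\cap\ha$ is a multiplier of
$\ha$ if and only if $d\le\alpha+1$.
\end{cor}

\bp Let $\phi$ be such a function. Given $J$, put $\phi_1=\E_J\phi$ and
$\phi_2=\phi-\phi_1$. The indices of $\phi_1$ satisfy $\log n\le d2^J$. The
inequalities of Bernstein and Cauchy give
$|\Theta^k_\s\phi_1|\le C\min(1,(d2^J\s)^k)\|\phi\|_\infty$, so
$W_{\phi_1}\le C2^{J\alpha}\|\phi\|_\infty^2$.

Every index of $\phi_2$ has a prime factor beyond block $J$. So $\E_JW_{\phi_2}$
is the squared modulus of a vector-valued polynomial of degree at most $d-1$. By
\eqref{hyp} and \eqref{planch},
\[
\|W_{\phi_2}\|_{(J)}\le\|\E_JW_{\phi_2}\|_{L^{2^J}}
\le C2^{J(d-1)}\|\phi\|_\alpha^2 .
\]
Since $W_\phi\le2W_{\phi_1}+2W_{\phi_2}$, Theorem~\ref{thmD} applies when
$d\le\alpha+1$.

Suppose $d>\alpha+1$. Put
\[
Z=r^{-1/2}\sum_{j\le r}p_j^{-s},\qquad g=Z^{d-1},\qquad
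f=\prod_{j\le r}\frac{1+p_j^{-s}}{\sqrt2}.
\]
By \eqref{hyp}, $\|g\|_0$ is bounded independently of $r$. We have $\int|f|^2=1$
and $\int Z|f|^2=\sqrt r/2$, so $\int|g|^2|f|^2\ge(r/4)^{d-1}$. On the other hand,
$\|f\|_\alpha^2\le(1+r\log p_r)^\alpha$. Thus $[\,|g|^2]\to\infty$ with $r$.
Lemma~\ref{real} and Theorem~\ref{thmC} now give polynomials of degree at most
$d$ that are bounded in $\h^\infty\cap\ha$ and unbounded in multiplier norm. The
closed graph theorem completes the proof. \ep

\section{A Non-multiplier with the Capacity Property}\label{sec4}

For a Borel set $E\subset\T$, define
\[
\cp(E)=\inf\big\{\|F\|_\alpha^2\ :\ |F|\ge1\text{ a.e. on }E\big\},
\]
where $F$ ranges over Dirichlet series with coefficients in $\ell^2$. Clearly
\begin{equation}\label{nec}
\int_EV\le[V]\cp(E).
\end{equation}
By a \emph{tent} we mean any set $T=\{(\chi,\s):0<\s<h(\chi)\}$, where
$h:\T\to[0,\infty]$ is Borel. Its \emph{base} is $\{h>0\}$. This includes unions
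of Carleson boxes of any shape, as well as the cylinders $E\times(0,\infty)$.

\begin{theorem}\label{thmE}
{\rm(i)} For every tent $T$ with base $E$,
\[
\sup\{\nu_\psi(T):\|M_\psi\|\le1\}\asymp\cp(E).
\]
{\rm(ii)} There is a Dirichlet series $\phi$ with $\|\phi\|_{\ell^1}\le1$ that is
not a multiplier of $\ha$, although $\nu_\phi(E\times(0,\infty))\le\cp(E)$ for
every Borel set $E$.
\end{theorem}

Part (i) says that $\cp$ gives the strongest necessary condition of Stegenga's
kind. Part (ii) says that this condition is not sufficient.

\begin{cor}
There is no family $\mathcal T$ of tents and function
$\kappa:\mathcal T\to[0,\infty]$ such that the multipliers of $\ha$ are exactly
the $\phi\in\h^\infty$ satisfying $\nu_\phi(T)\le C_\phi\,\kappa(T)$ for all
$T\in\mathcal T$.
\end{cor}

\bp Suppose that every multiplier satisfies the condition. Each
$\psi\mapsto\nu_\psi(T)^{1/2}$ is a continuous seminorm on $\Mult(\ha)$. The
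uniform boundedness principle and (i) give $\cp(E)\le C\kappa(T)$ for every
$T\in\mathcal T$ with base $E$. So the function in (ii) also satisfies the
condition. \ep

The main step towards Theorem~\ref{thmE} is the next lemma. It shows that a
series of moderate degree cannot keep a constant modulus while concentrating on
the set where a linear form is large. The commutator computation is modeled on
Carlen's identity for the Fock space \cite{ca}.

\begin{lemma}\label{weak}
Let $D\in\mathbb N$ and $r=D^2$. Write $\chi(p_j)=z_j=e^{it_j}$, and put
$S=D^{-1}\sum_{j\le r}\cos t_j$. If $F$ has coefficients in $\ell^2$ and degree at
most $D$, then for $R\ge1$
\[
\big|\{S\ge R,\ |F|>1\}\big|\le\frac4R\,\|F\|_0^2 .
\]
\end{lemma}

\bp By Fatou's lemma, we may assume that $F=\sum F_nn^{-s}$ is a polynomial, and
work on a torus of finite dimension. Put
\[
N_j=-i\frac{\partial}{\partial t_j},\qquad
\Lambda=\frac1D\sum_{j\le r}z_jN_j,\qquad
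X=\frac1D\sum_{j\le r}\sin t_j\,\frac\partial{\partial t_j}.
\]
The adjoint of $\Lambda$ in $L^2$ is $\Lambda^*=D^{-1}\sum_j\bar z_j(N_j-1)$.
Therefore
\begin{equation}\label{comm}
\Lambda-\Lambda^*=2X+\frac1D\sum_{j\le r}\bar z_j,\qquad
\Lambda\Lambda^*-\Lambda^*\Lambda=1-\frac2r\sum_{j\le r}N_j .
\end{equation}

Let $e_j(n)$ be the exponent of $p_j$ in $n$. The $n$th coefficient of
$D\Lambda F$ is $\sum(e_j(n)-1)F_{n/p_j}$, summed over the $j\le r$ with
$p_j\mid n$. It vanishes unless $\deg n\le D+1$, and in that case the numbers
$e_j(n)-1$ add up to at most $D$. By the Cauchy--Schwarz inequality,
\[
D^2\|\Lambda F\|_0^2\le D\sum_m|F_m|^2\deg m\le D^2\|F\|_0^2 .
\]
Since $F$ is analytic, the second identity in \eqref{comm} now gives
$\|\Lambda^*F\|_{L^2}^2\le2\|F\|_0^2$.

Let $h=|F|^2$. The vector field $X$ has divergence $S$. So the first identity in
\eqref{comm} gives
\[
\dv(hX)=Xh+Sh=\operatorname{Re}\langle(\Lambda-\Lambda^*)F,F\rangle,
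\qquad\int|\dv(hX)|\le3\|F\|_0^2 .
\]
The functions $u=\min(h,1)$ and $\eta=\min(\max(S,0),1)$ are Lipschitz, and
$Xu=0$ almost everywhere on $\{h\ge1\}$. Hence
\[
0=\int\dv(\eta uX)=\int u\,X\eta+\int_{\{h<1\}}\eta\,\dv(hX)
+\int_{\{h\ge1\}}\eta S .
\]
We have $u\le h$ and $|X\eta|\le|XS|\le1$, so the last integral is at most
$4\|F\|_0^2$. Its integrand is nonnegative, and is at least $R$ where
$S\ge R$. \ep

\noindent{\sc Proof of Theorem~\ref{thmE}:}

Proof of (i): The upper bound follows from \eqref{nec} and Theorem~\ref{thmC}.
For the lower bound we may assume $|E|>0$. Let $\mathcal V$ be the set of bounded
probability densities that vanish off $E$, and put
$\lambda=\inf_{V\in\mathcal V}[V]\ge1$.

The embedding of $\ha$ in $L^2$ is compact. So for $V\in\mathcal V$, the form
$\int|f|^2V$ is given by a compact operator $K_V$ on $\ha$, and
$[V]=\max_Q\operatorname{tr}(QK_V)$. Here $Q$ ranges over the positive operators
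of trace at most $1$, which form a weak-star compact convex set. The pairing is
affine and continuous in each variable, so the minimax theorem \cite{si} allows
the infimum and the maximum to be interchanged. Thus a single $Q$ satisfies
$\operatorname{tr}(QK_V)\ge\lambda$ for all $V\in\mathcal V$.

Write $Q=\sum_i\langle\cdot,f_i\rangle f_i$ and $F=(f_i)$. Then
$\|F\|_\alpha\le1$, and $\int|F|^2V\ge\lambda$ for all $V\in\mathcal V$. So
$|F|^2\ge\lambda$ almost everywhere on $E$, and $\cp(E)\le1/\lambda$.

Let $h$ be the function defining $T$. Choose $V\in\mathcal V$ with
$[V]\le2\lambda$, and then $y>0$ with $\int_{\{h>y\}}V>3/4$. Take $\psi$ from
Lemma~\ref{real}. For small $\varepsilon$ we have $\|M_\psi\|^2\le C\lambda$ and
\[
\nu_\psi(T)\ge\int_{\{h>y\}}W_\psi-C\varepsilon^2y^{-\alpha}\ge\tfrac12 .
\]
Normalizing $\psi$ proves (i).

\smallskip
Proof of (ii): Let $R\ge4$, $D=\lceil R^{2+1/\alpha}\rceil$ and $r=D^2$. With $S$
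as in Lemma~\ref{weak}, put $A=\{S\ge R\}$. We shall show that
\begin{align}
|E\cap A|&\le CR^{-1-2\alpha}\cp(E)\quad\text{for every Borel set }E,\label{small}\\
[1_A]&\ge c\,(R^2\log R)^{-\alpha}.\label{big}
\end{align}

Suppose $|F|\ge1$ almost everywhere on $E$. Write
$F=F^{(1)}+F^{(2)}+F^{(3)}$, according as $\deg n\le R^2/2$,
$R^2/2<\deg n\le D$, or $\deg n>D$. At almost every point of $E$, one of the
three parts has modulus greater than $1/4$.

Since $\int e^{xS}\le e^{x^2/4}$, we have $|A|\le e^{-R^2}$. By the
Cauchy--Schwarz inequality and \eqref{hyp},
\[
\big|A\cap\{|F^{(1)}|>\tfrac14\}\big|
\le16\,|A|^{1/2}\big\||F^{(1)}|^2\big\|_{L^2}
\le16\,(2/e)^{R^2/2}\|F\|_\alpha^2 .
\]
For the other two parts we use $\log n\ge\frac12\deg n$. Lemma~\ref{weak} gives
\[
\big|A\cap\{|F^{(2)}|>\tfrac14\}\big|\le\frac{64}R\|F^{(2)}\|_0^2
\le CR^{-1-2\alpha}\|F\|_\alpha^2 ,
\]
and Chebyshev's inequality gives
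\[
\big|\{|F^{(3)}|>\tfrac14\}\big|\le CD^{-\alpha}\|F\|_\alpha^2
\le CR^{-1-2\alpha}\|F\|_\alpha^2 .
\]
Adding the three estimates proves \eqref{small}.

For \eqref{big}, put $a=4R/D\le1$ and
$f=\prod_{j\le r}\big((1+az_j)/\sqrt{1+a^2}\big)$. Under the probability measure
$|f|^2d\chi$ the variables $z_j$ are independent. So $S$ has mean
$Da/(1+a^2)\ge2R$ and variance at most $1$, and $\int_A|f|^2\ge1/2$. Also,
$\|f\|_\alpha^2$ is at most the expectation of $(1+Y\log p_r)^\alpha$, where $Y$
is a binomial variable with mean at most $ra^2=16R^2$. The expectation of
$e^{Y/R^2}$ is at most $e^{32}$, and $\log p_r\le C\log R$. Hence
$\|f\|_\alpha^2\le C(R^2\log R)^\alpha$, which proves \eqref{big}.

Thus, for a small constant $c'$, the function $V=c'R^{1+2\alpha}1_A$ satisfies
$\int_EV\le\frac12\cp(E)$ for all $E$, while $[V]\to\infty$ with $R$. By
Lemma~\ref{real}, \eqref{nec} and Theorem~\ref{thmC}, there are Dirichlet
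polynomials $\psi_j$ with
\[
\|\psi_j\|_{\ell^1}\le1,\qquad\int_EW_{\psi_j}\le\cp(E)\ \text{ for all }E,
\qquad\|M_{\psi_j}\|\to\infty .
\]
By Minkowski's inequality, the first two properties pass to every
$\phi=\sum c_j\psi_j$ with $\sum|c_j|\le1$. If all these functions were
multipliers, the map $(c_j)\mapsto\phi$ from $\ell^1$ to $\Mult(\ha)$ would have
closed graph, and so be bounded. This contradicts the third property. \ep

The function in (ii) satisfies the weak form of the trace inequality, namely
$\int_{\{|f|>1\}}W_\phi\le\|f\|_\alpha^2$. So the condition in Theorem~\ref{thmC}
cannot be relaxed to weak type.

For series of unbounded degree, we have no necessary and sufficient condition
more explicit than Theorem~\ref{thmC}. The counterexample uses arbitrarily many
primes, and so leaves the following open.

\begin{question}
Suppose that $\phi\in\h^\infty$ involves only finitely many primes, and that
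$\int_EW_\phi\le C\cp(E)$ for all Borel sets $E$. Must $\phi$ be a multiplier of
$\ha$?
\end{question}

\end{document}
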